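\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{rmk}{{\sc Remark}}[section]
\newtheorem{exmp}{{\sc Example}}[section]
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newenvironment{example}{\begin{exmp}\rm}{\end{exmp}}
\newcommand{\prob}{\stackrel{p}{\longrightarrow}}
\newcommand{\dist}{\stackrel{d}{\longrightarrow}}
\newcommand{\cdist}{\stackrel{d^*}{\longrightarrow}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ws}{\widehat W_n^*}
\newcommand{\cG}{\mathcal G}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\Large\bf When Can Aalen-Johansen Processes Be Bootstrapped?\\
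Necessary and Sufficient Conditions on the Whole Support.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobler and Pauly (2014) derived the Gaussian limit of an exchangeably weighted bootstrap version of the Aalen-Johansen process for competing risks. Their theorem imposes six conditions on the weights and stops short of the terminal time. We show that two of the six conditions are necessary and sufficient. We then determine exactly when the convergence extends to the whole support: under random right-censoring, and more generally under a bound on the risk set that allows for left-truncation, the Aalen-Johansen process and its bootstrap version converge there if and only if the Gaussian limit process has a limit at the terminal time. This is decided by an explicit integral test. Already for the Kaplan-Meier estimator the test is strictly weaker than the condition of Gill (1983) and Ying (1989). Under right-censoring the same two characterizations hold when the estimator is recomputed from reweighted individuals, as in Efron's and the Bayesian bootstrap. Confidence bands on the whole support follow, and a counterexample shows that the bound on the risk set cannot be omitted.
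\end{abstract}

\noindent{\bf Keywords:} Aalen-Johansen estimator; Competing risks; Confidence bands; Counting processes; Exchangeable weights; Integral test; Kaplan-Meier estimator; Weighted bootstrap.

\section{Introduction}

In a competing risks model the probability of failing from a given cause by a given time is called the cumulative incidence function (CIF). Its standard estimator is due to Aalen and Johansen (1978). The estimation error is asymptotically a Gaussian process with unknown covariance, so simultaneous inference is usually based on resampling.

The multiplier method of Lin (1997) was extended to a general wild bootstrap by Beyersmann et al.\ (2013). Dobler and Pauly (2014) replaced the independent multipliers by exchangeable weights. Their Theorem~3.1 identifies the limit of the resulting process on each interval $[0,t]$ that ends before the terminal time $\tau$. It needs three conditions on the weights for the finite-dimensional distributions, and three further conditions on mixed fourth moments for tightness. Later work treats conditionally independent data-dependent multipliers (Dobler et al., 2017) and develops a martingale theory of the wild bootstrap (Bluhmki et al., 2019; Dietrich et al., 2023). Lin et al.\ (2026) recompute the Nelson-Aalen estimator from exchangeably reweighted i.i.d.\ individuals, under the $L_{2,1}$-condition of Pr{\ae}stgaard and Wellner (1993). All these results concern intervals on which a positive fraction of the sample stays at risk.

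Less is known on the whole support. For a lifetime distribution $F$ and a censoring survival function $G$, Gill (1983) and Ying (1989) proved weak convergence of the Kaplan-Meier process on $[0,\tau]$ if
\begin{equation}\label{GY}
\int_0^\tau \frac{dF}{G}<\infty .
\end{equation}
Dobler (2019) established Efron's bootstrap on $[0,\tau]$ under an integrability condition of this type, extending Akritas (1986). See Dauxois and Guilloux (2008) for related results on CIFs, Chen and Lo (1997) for necessary and sufficient conditions for rates of uniform convergence, and Einmahl and Koning (1992) for weighted processes under censoring.

The present paper replaces the sufficient conditions on the weights and on the tails by exact ones. It characterizes
\begin{itemize}
\item[(1)] the exchangeable weights for which the limit theorem of Dobler and Pauly holds (Theorem~\ref{th:weights}),
\item[(2)] the hazards and censoring distributions for which that theorem, and the limit theorem for the estimator itself, hold on $[0,\tau]$ (Theorem~\ref{th:whole}), and
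\item[(3)] the weights and models for which reweighting of individuals is consistent under right-censoring (Theorem~\ref{th:ind}).
\end{itemize}
To our knowledge the criterion in (2) is new even for the Kaplan-Meier estimator without resampling.

Several classical ideas enter. The two conditions on the weights are those of the invariance principle for exchangeable variables in Billingsley (1968, Section~24). Our integral test is of the type found by Chibisov (1964) and O'Reilly (1974) for weighted empirical processes. The use of linear bounds in probability together with martingales follows Gill (1983), and the comparison of sampling with and without replacement goes back to Hoeffding (1963).

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} contains the main theorems. Section~\ref{sec:bands} treats consistent resampling schemes and confidence bands, and Section~\ref{sec:dis} discusses the scope of the results. The proofs are collected in the Appendix.

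\section{Notation, Model and Estimators}\label{sec:model}

We consider two competing risks; further risks can be merged with the second. Let $0<\tau\le\infty$, and let the cause-specific hazards $\alpha_1,\alpha_2$ be integrable on $[0,t]$ for every $t<\tau$. Put
$$
A(t)=\int_0^t(\alpha_1+\alpha_2)\,du,\qquad S=e^{-A},\qquad F_j(t)=\int_0^tS\alpha_j\,du .
$$
Values at $\tau$ are defined as left limits. The Skorohod space $D[0,\infty]$ is defined by identifying $[0,\infty]$ with $[0,1]$.

For $i\le n$ let $N_{j;i}$ count the observed event of type $j$ of individual $i$. Let $Y_i$ be its left-continuous at-risk indicator, which vanishes after the event. We assume the multiplicative intensity model of Andersen et al.\ (1993): for some filtration the $N_{j;i}$ form a multivariate counting process on $[0,\tau)$ with intensities $Y_i\alpha_j$. Write
$$
N_j=\sum_iN_{j;i},\qquad Y=\sum_iY_i,\qquad M_j=N_j-\int_0^\cdot Y\alpha_j\,du .
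$$
With $0/0=0$, the Kaplan-Meier and Aalen-Johansen estimators are
\begin{equation}\label{AJ}
\hat S(t)=\prod_{u\le t}\Big(1-\frac{\Delta (N_1+N_2)(u)}{Y(u)}\Big),\qquad
\hat F_j(t)=\int_0^t\frac{\hat S(u-)}{Y(u)}\,dN_j(u),
\end{equation}
and $W_n=\sqrt n(\hat F_1-F_1)$ is the Aalen-Johansen process. Like Dobler and Pauly (2014), we assume throughout that for a deterministic function $y$ and all $t<\tau$
\begin{equation}\label{Y}
\sup_{0<u\le t}\Big|\frac{Y(u)}n-y(u)\Big|\prob0,\qquad \inf_{0<u\le t}y(u)>0 .
\end{equation}

For $u\le s$ define the kernels
$$
k_1(u,s)=1-F_2(u)-F_1(s),\qquad k_2(u,s)=F_1(u)-F_1(s).
$$
Let $\mathbb B_1,\mathbb B_2$ be independent continuous Gaussian martingales with $\Var \mathbb B_j(s)=\int_0^s\alpha_j/y\,du$. The process $U(s)=\sum_j\int_0^sk_j(u,s)\,d\mathbb B_j(u)$ is continuous on $[0,\tau)$ and has the covariance function
$$
\zeta(r,s)=\sum_{j=1}^2\int_0^{r\wedge s}k_j(u,r)k_j(u,s)\frac{\alpha_j(u)}{y(u)}\,du .
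$$
For each $t<\tau$, Condition \eqref{Y} implies that $W_n\dist U$ on $D[0,t]$, that $\hat F_1$ and $\hat F_2$ are uniformly consistent on $[0,t]$, and that $N_j(t)/n\prob\int_0^ty\alpha_j\,du$; see Andersen et al.\ (1993, Chapter~IV).

We will also use the identity
\begin{equation}\label{ident}
\sum_{j=1}^2\int_r^sk_j(u,s)^2\frac{\alpha_j(u)}{S(u)}\,du=\big(F_1(s)-F_1(r)\big)\Big(1-\frac{F_1(s)-F_1(r)}{S(r)}\Big),\qquad r<s\le\tau .
\end{equation}
It holds because both sides have the same derivative in $r$ and vanish as $r\uparrow s$.

\section{Weighted Resampling under Minimal Conditions}\label{sec:main}

Let $\hat k_1(u,s)=1-\hat F_2(u-)-\hat F_1(s)$ and $\hat k_2(u,s)=\hat F_1(u-)-\hat F_1(s)$. Put $m=2n$ and define $Z_1,\dots,Z_m$ by
$$
Z_{i+(j-1)n}(s)=\int_0^s\frac{\hat k_j(u,s)}{Y(u)}\,dN_{j;i}(u),\qquad i\le n,\ j=1,2 .
$$
For each $n$ let $(w_1,\dots,w_m)$ be exchangeable and independent of the data. The weighted bootstrap process of Dobler and Pauly is
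$$
\Ws=\sqrt m\sum_{i=1}^mw_i(Z_i-\bar Z),
$$
where a bar denotes the arithmetic mean. Set $\hat\xi_n=\sum_iZ_i$ and $\xi(s)=\sum_j\int_0^sk_j(u,s)\alpha_j(u)\,du$. By Lenglart's inequality and the consistency of the $\hat F_j$,
\begin{equation}\label{cov}
n\sum_{i=1}^mZ_i(r)Z_i(s)\prob\zeta(r,s),\qquad \sup_{[0,t]}|\hat\xi_n-\xi|\prob0\qquad(r,s,t<\tau);
\end{equation}
see the proof of Theorem~3.1 in Dobler and Pauly (2014). Let $U^*$ be the continuous centered Gaussian process on $[0,\tau)$ with covariance function $2\zeta(r,s)-\xi(r)\xi(s)$.

We write $P^*$ and $E^*$ for probability and expectation given the data. The symbol $\cdist$ means that the bounded Lipschitz distance between the conditional law and the limit law tends to zero in probability. The only condition on the weights is
\begin{equation}\label{W}
b_n:=\frac1{\sqrt m}\max_{i\le m}|w_i-\bar w|\prob0,\qquad
\sigma_n^2:=\frac1m\sum_{i=1}^m(w_i-\bar w)^2\prob1 .
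\end{equation}

\begin{theorem}\label{th:weights}
Let $t<\tau$ and $F_1(t)>0$. For arbitrary exchangeable weights the following are equivalent:
\begin{itemize}
\item[(i)] Condition \eqref{W} holds.
\item[(ii)] $\Ws\cdist U^*$ on $D[0,t]$.
\item[(iii)] $\Ws\dist U^*$ on $D[0,t]$ unconditionally.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Condition \eqref{W} consists of the first two of the six conditions of Dobler and Pauly. Neither a limit law for $w_1-\bar w$ nor any moment is needed. If $F_1(t)=0$, all processes vanish on $[0,t]$.

(b) The theorem covers all i.i.d.\ sequences of weights with variance one. It also covers subsampling, where $w_i=\sqrt{m/k}$ on a random subset of size $k$ and $w_i=0$ elsewhere, with $k\to\infty$ and $k/m\to0$. In this case $w_1-\bar w$ has a degenerate limit and an unbounded fourth moment.
\end{remark}

Condition \eqref{Y} says nothing about the risk set near $\tau$. For results on the whole support we assume that there is a non-increasing function $G:[0,\tau)\to(0,1]$ with
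\begin{equation}\label{T}
\sup_{0<u<\tau}\frac{Y(u)}{nS(u)G(u)}=O_P(1),\qquad
\sup_{0<u<\tau}\frac{nS(u)G(u)}{Y(u)\vee1}=O_P(1).
\end{equation}
This does not restrict how heavy the censoring is.

\begin{example}\label{ex:T}
Consider i.i.d.\ individuals with event times $T_i$ and $Y_i(u)=\ind\{L_i<u\le T_i\wedge C_i\}$, where $(L_i,C_i)$ is independent of the event time and type. Let $G(u)=P(C_1\ge u)$ and let $\tau$ be the right endpoint of $T_1\wedge C_1$. Then \eqref{Y} and \eqref{T} hold if
$$
\inf_{0<u<\tau}P(L_1<u\mid C_1\ge u)>0 .
$$
Thus they hold for random right-censoring with any censoring distribution. Under left-truncation the displayed condition already follows from \eqref{Y} if $L_1$ is independent of $C_1$, or if $L_1\le t_0$ for some $t_0<\tau$.
\end{example}

Let $R_j=F_j(\tau)-F_j$ be the remaining incidence of cause $j$, and put
$$
R=R_1,\qquad Q=S-R=S(\tau)+R_2 .
$$
The integral test consists of the two conditions
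\begin{align}
&\int_0^\tau\frac{Q^2\alpha_1+R^2\alpha_2}{SG}\,du<\infty,\label{I}\\
&\int_{\{R>0\}}\exp\Big(-\eps\,\frac GR\Big)\frac{dF_1}R<\infty\qquad\text{for every }\eps>0.\label{II}
\end{align}

\begin{theorem}\label{th:whole}
Suppose that \eqref{T} holds and fix any weights satisfying \eqref{W}. Then the following are equivalent:
\begin{itemize}
\item[(i)] Conditions \eqref{I} and \eqref{II} hold.
\item[(ii)] Almost surely, $U(t)$ has a finite limit as $t\uparrow\tau$.
\item[(iii)] $W_n$ converges in distribution on $D[0,\tau]$.
\item[(iv)] $\Ws$ converges on $D[0,\tau]$ in the sense of $\cdist$.
\end{itemize}
In this case $U$, $U^*$ and $\xi$ extend continuously to $[0,\tau]$, and the limits in (iii) and (iv) are $U$ and $U^*$.
\end{theorem}

\begin{remark}
(a) Assume \eqref{T} and $F_1(\tau)>0$. Together the two theorems show that $\Ws\cdist U^*$ on $D[0,\tau]$ if and only if \eqref{W}, \eqref{I} and \eqref{II} hold.

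(b) By \eqref{Y} and \eqref{T}, the ratio $y/(SG)$ is bounded away from zero and infinity. Hence \eqref{I} says that the integral defining $\zeta(\tau,\tau)$ is finite.

(c) The analogue $\int_0^\tau dF_1/G<\infty$ of \eqref{GY} implies both conditions. For \eqref{II} use $e^{-x}\le1/x$. For \eqref{I} note that $1/G$ is non-decreasing and that, by \eqref{ident}, the measure $S^{-1}(Q^2\alpha_1+R^2\alpha_2)\,du$ gives no more mass to $(r,\tau)$ than $dF_1$ does. If $S(\tau)>0$, then $Q\ge S(\tau)$, so $\int_0^\tau dF_1/G<\infty$ is also necessary.

(d) For the Kaplan-Meier estimator ($\alpha_2=0$) with $S(\tau)=0$, Condition \eqref{I} is void. The process then converges on $[0,\tau]$ if and only if $\int_0^\tau e^{-\eps G/S}\,dA<\infty$ for all $\eps>0$.
\end{remark}

\begin{example}
Let $S(u)=e^{-u}$ and $\tau=\infty$, with random right-censoring.

(a) Let $\alpha_2=0$ and $G(u)=(1+u)e^{-u}$, which is a Gamma censoring distribution. Then \eqref{GY} fails, but \eqref{I} and \eqref{II} hold.

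(b) Let $\alpha_2=0$ and $G(u)=e^{-u}\log(e+u)$. Then \eqref{I} holds and $\zeta(t,t)\to0$, but \eqref{II} fails. So convergence of the variance is not enough.

(c) Let $\alpha_1=\alpha_2=1/2$ and take $G$ as in (a). Then \eqref{II} holds and \eqref{I} fails. The all-cause Kaplan-Meier process converges on $[0,\infty]$, while neither of the two CIF processes does.
\end{example}

Statements (ii) and (iii) of Theorem~\ref{th:whole} do not mention $G$. One may therefore ask whether they are equivalent under \eqref{Y} alone. This is false, even for i.i.d.\ data.

\begin{example}\label{ex:counter}
Let $\alpha_1=1$, $\alpha_2=0$ and $\tau=\infty$. For integers $r\ge0$ and $2^r\le k<2^{r+1}$ put
$$
n_r=\lceil\exp(2^{r+3})\rceil,\qquad g_k=n_r^{-1/2},\qquad p_k=e^kg_k/k,
$$
and let $p_0=0$. Let the i.i.d.\ observation windows $(L_i,C_i]$ be independent of the event times. A window equals $(k,k+p_k]$ with probability $g_k$ for $k\ge1$, and $(k+p_k,k+1]$ with probability $ce^{-k/2}$ for $k\ge0$, where $c$ is the normalizing constant. Then \eqref{Y} holds and $U(t)\to0$ almost surely, but $W_n$ is not tight on $D[0,\infty]$.
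\end{example}

\section{Consistent Resampling and Confidence Bands}\label{sec:bands}

Dobler and Pauly observed that $U^*/\sqrt2$ does not have the covariance of $U$. The defect has rank one. If $\mathcal N$ is a standard normal variable independent of everything else, then
\begin{equation}\label{rankone}
U^*+\mathcal N\xi\stackrel d=\sqrt2\,U .
\end{equation}
One additional random number therefore repairs every weighted bootstrap that satisfies \eqref{W}.

\begin{theorem}\label{th:repair}
Let $t<\tau$, or let $t=\tau$ and assume \eqref{T}--\eqref{II}.
\begin{itemize}
\item[(a)] Under \eqref{W} we have $(\Ws+\mathcal N\hat\xi_n)/\sqrt2\cdist U$ on $D[0,t]$.
\item[(b)] If $w_1,w_2,\dots$ are i.i.d.\ with mean zero and variance one, then the wild bootstrap satisfies $\sqrt n\sum_iw_iZ_i\cdist U$ on $D[0,t]$.
\end{itemize}
\end{theorem}

Alternatively, one can reweight the individuals and recompute the estimator. Let $(v_1,\dots,v_n)$ be exchangeable, non-negative and independent of the data, with $\sum_iv_i=n$. Define $\hat S^v$ and $\hat F_1^v$ by \eqref{AJ}, with $\sum_iv_iN_{j;i}$ and $Y^v=\sum_iv_iY_i$ in place of $N_j$ and $Y$. Put $W_n^v=\sqrt n(\hat F_1^v-\hat F_1)$. The analogue of \eqref{W} is
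\begin{equation}\label{V}
\frac1{\sqrt n}\max_{i\le n}v_i\prob0,\qquad\frac1n\sum_{i=1}^n(v_i-1)^2\prob1 .
\end{equation}
It holds for Efron's and for the Bayesian bootstrap; see Pr{\ae}stgaard and Wellner (1993).

\begin{theorem}\label{th:ind}
Suppose that there is no delayed entry, i.e.\ each $Y_i$ is non-increasing on $(0,\tau)$.
\begin{itemize}
\item[(a)] Let $t<\tau$ and $F_1(t)>0$. Then $W_n^v\cdist U$ on $D[0,t]$ if and only if \eqref{V} holds.
\item[(b)] Assume \eqref{T} and \eqref{V}. Then $W_n^v$ converges on $D[0,\tau]$ in the sense of $\cdist$ if and only if \eqref{I} and \eqref{II} hold. The limit is $U$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Assume \eqref{T}--\eqref{II} and $F_1(\tau)>0$. Take any of the three processes above with limit $U$, and let $c_n^*$ be the conditional $(1-\alpha)$-quantile of its supremum norm on $[0,\tau]$. The norm of a non-zero centered Gaussian element of $C[0,\tau]$ has a continuous distribution function (Tsirelson, 1975). Hence
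$$
P\big(|\hat F_1(s)-F_1(s)|\le c_n^*/\sqrt n\ \text{ for all }s\in[0,\tau]\big)\longrightarrow1-\alpha .
$$

(b) Theorem~\ref{th:ind} does not require independent or identically distributed observations. Efron's bootstrap is thus valid on $[0,t]$ under any independent right-censoring scheme satisfying \eqref{Y}, even if censoring depends on the past of other individuals.

(c) Dobler (2014) argues that direct resampling fails, by comparing $\zeta$ for complete data with the covariance of a time-changed Brownian bridge. In the one-sample case these two functions coincide. Indeed, $\hat F_1$ is then an empirical sub-distribution function, so $\zeta(r,s)=F_1(r\wedge s)-F_1(r)F_1(s)$; compare \eqref{ident}.
\end{remark}

\section{Discussion and Outlook}\label{sec:dis}

Under random right-censoring the results are complete. The weighted bootstrap has its Gaussian limit on the whole support exactly when the estimator does and the weights satisfy \eqref{W}. The same holds in every model satisfying \eqref{T}.

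Three restrictions remain. First, Example~\ref{ex:counter} shows that under arbitrary left-truncation the continuity of the limit process no longer decides the question, and we have no criterion in that generality. Second, Theorem~\ref{th:ind} uses nested risk sets and so excludes delayed entry. Third, like Dobler and Pauly we assume that hazard rates exist, which excludes tied event times. Finite sample behaviour is not studied here.

\section{Appendix}

The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. Besides Doob's inequalities we use the following results.
\begin{itemize}
\item {\it Freedman's inequality} (Freedman, 1975; van de Geer, 1995, Lemma~2.1). If a locally square integrable martingale $B$ has $B(0)=0$, $|\Delta B|\le b$ and $\langle B\rangle\le v$, then $P(\sup|B|>x)\le2\exp\{-x^2/(2v+2bx)\}$.
\item {\it Rosenthal's inequality and the martingale central limit theorem} (Hall and Heyde, 1980, Theorem~2.12 and Corollary~3.1). Consider martingale differences $d_i$ with $|d_i|\le b$, and let $V$ be the sum of their conditional variances. If $V\le v$, then $E\max_k|\sum_{i\le k}d_i|^4\le C(v^2+b^2v)$. In a triangular array with $b\to0$ and $V\prob v$ for a constant $v$, we have $\sum_id_i\dist N(0,v)$.
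\item {\it Bolthausen's (1984) bound}, in the following weakened form. Let $\sum_{i\le m} a_i=\sum_{i\le m} c_i=0$ and let $\pi$ be a uniform random permutation. Then $\sum_ia_{\pi(i)}c_i$ has mean zero and variance $s^2=\sum_ia_i^2\sum_ic_i^2/(m-1)$. If $s>0$, its Kolmogorov distance from $N(0,s^2)$ is at most $C\max_i|a_i|\max_i|c_i|/s$.
\end{itemize}

An exchangeable vector is distributed as a uniform permutation of its order statistics. To prove that \eqref{W} or \eqref{V} is sufficient, we may therefore assume that the order statistics are deterministic. The general case follows by conditioning on them, passing to subsequences along which the condition holds almost surely, and using the convexity of the bounded Lipschitz distance. With $a_i=(w_i-\bar w)/\sqrt m$ we have
$$
\Ws=2n\sum_ia_iZ_i,\qquad \sum_ia_i=0,\qquad\sum_ia_i^2=\sigma_n^2,\qquad\max_i|a_i|=b_n .
$$

Let $e_1<\dots<e_\nu$ be the observed event times, so that $\nu\le n$. Let $Z_{(i)}$ be the function among $Z_1,\dots,Z_m$ that belongs to the event at $e_i$; all the others vanish. We call multipliers $\eta_1,\dots,\eta_\nu$ {\it admissible} if under $P^*$
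\begin{itemize}
\item they are martingale differences for some filtration $(\cG_i)$, with $E^*[\eta_i^2\mid\cG_{i-1}]\le1/n$, and
\item all $|\eta_i|$ are stochastically dominated by one variable $\eta_0\ge0$ with $E^*\eta_0^2\le1/n$.
\end{itemize}
All bootstrap processes will be reduced to $X^\eta=n\sum_{i\le\nu}\eta_iZ_{(i)}$.

\begin{lemma}\label{lem:comp}
Let the order statistics of the weights be deterministic, with $\sigma_n^2\le2$. Let the $\eta_i$ be drawn with replacement from the $m$ values $a_1,\dots,a_m$. Then they are admissible, and $E^*\|\Ws\|\le4E^*\|X^\eta\|$ for every seminorm.
\end{lemma}

\pf{Proof} The $\eta_i$ are i.i.d.\ with mean zero and variance $\sigma_n^2/m\le1/n$, so they are admissible. Now regard $a_1,\dots,a_m$ as a fixed list. Let $I$ be a uniform random map of $\{1,\dots,m\}$ into itself. Given $I$, choose $\pi$ uniformly among the permutations with $I(\pi^{-1}(l))=l$ for all $l$ in the range of $I$.

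The law of $(I,\pi)$ is unchanged if both maps are composed with the same permutation, on either side. Therefore $\pi$ is uniform, $f=\pi^{-1}\circ I$ is independent of $\pi$, and the law of $f$ is invariant under conjugation. The number of fixed points of $f$ is the size of the range of $I$. Hence $f(i)=i$ has probability $p=1-(1-1/m)^m$, and the other $m-1$ values of $f(i)$ are equally likely. Since $\sum_la_l=0$,
$$
E[a_{I(i)}\mid\pi]=\Big(p-\frac{1-p}{m-1}\Big)a_{\pi(i)}=\Big(1-\big(1-\tfrac1m\big)^{m-1}\Big)a_{\pi(i)} .
$$
The factor is at least $1/2$. Jensen's inequality gives $E^*\|\sum_ia_{\pi(i)}Z_i\|\le2E^*\|\sum_ia_{I(i)}Z_i\|$. \eop

Fix $t<\tau$. For $p\in\mathbb N$ choose $0=u_0<\dots<u_p=t$ so that $u\mapsto u/t+\int_0^uy\,dA$ has equal increments. These are at most $2/p$, because $N_1+N_2\le n$ implies $\int_0^ty\,dA\le1$. Let $\Pi_px(s)=x(u_l)$, where $u_l$ is the last grid point not exceeding $s$.

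\begin{lemma}\label{lem:mod}
There is a constant $C$ with the following property. For each $p$, with probability tending to one, all admissible multipliers with $|\eta_i|\le b$ satisfy
$$
E^*\sup_{[0,t]}|X^\eta-\Pi_pX^\eta|\le C(p^{-1}+b^2)^{1/4}.
$$
\end{lemma}

\pf{Proof} With probability tending to one, $n/Y\le C$ on $(0,t]$ and each cell of the grid contains at most $3n/p$ events. Then $\hat F_1$ increases by at most $C/p$ on each cell. Write $X^\eta=V_0-\hat F_1V_1$, where $V_0$ and $V_1$ have the form $s\mapsto\sum_{e_i\le s}h_i\eta_i$ with data-dependent coefficients $|h_i|\le C$.

By Rosenthal's inequality, the oscillation of $V_0$ or $V_1$ on one cell has fourth moment at most $C(p^{-2}+b^2/p)$. The largest of these oscillations thus has fourth moment at most $C(p^{-1}+b^2)$. The increments of $\hat F_1$ contribute at most $(C/p)E^*\sup_{[0,t]}|V_1|\le C/p$. \eop

\pf{Proof of Theorem~\ref{th:weights}} At most $n$ of the $Z_i$ are non-zero, so the Cauchy-Schwarz inequality gives
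\begin{equation}\label{CS}
(\hat\xi_n(s)-\hat\xi_n(r))^2\le n\sum_i(Z_i(s)-Z_i(r))^2 .
\end{equation}
By \eqref{cov} and the form of the covariance of $U^*$, it follows that
\begin{equation}\label{order}
(\xi(s)-\xi(r))^2\le\Var(U(s)-U(r))\le\Var(U^*(s)-U^*(r)).
\end{equation}
As $k_1(u,t)\ge S(t)$ and $F_1(t)>0$, both $U(t)$ and $U^*(t)$ have positive variance.

(i)$\Rightarrow$(ii). Take deterministic order statistics. A linear combination $\sum_q\lambda_q\Ws(s_q)$ with $s_q\le t$ is a permutation statistic with scores $c_i=m\sum_q\lambda_q(Z_i-\bar Z)(s_q)$. By \eqref{Y}, $\max_i|c_i|=O_P(1)$. By \eqref{cov}, the conditional variance tends in probability to the variance of $\sum_q\lambda_qU^*(s_q)$. Bolthausen's bound, or Chebyshev's inequality if this limit is zero, gives conditional convergence of the finite-dimensional distributions. Hence $\Pi_p\Ws\cdist\Pi_pU^*$ for each $p$.

By Lemmas~\ref{lem:comp} and~\ref{lem:mod}, with probability tending to one,
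$$
E^*\sup_{[0,t]}|\Ws-\Pi_p\Ws|\le C(p^{-1}+b_n^2)^{1/4}.
$$
Moreover, $\Pi_pU^*\to U^*$ uniformly almost surely. Letting $n\to\infty$ and then $p\to\infty$ proves (ii). The implication (ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Since $U^*$ is continuous, the largest jump $J_n$ of $\Ws$ on $[0,t]$ tends to zero in probability. At an event time $e_i\le t$ of type~1, $Z_{(i)}$ jumps by $\hat S(e_i)/Y(e_i)$, and each $Z_{(l)}$ with $l<i$ jumps by $-\Delta\hat F_1(e_i)/Y(e_l)$. Let $a_{(i)}$ be the weight attached to $Z_{(i)}$. On a set of data with probability tending to one, $N_1(t)/m\ge c$ and, at all such event times,
$$
|\Delta\Ws(e_i)|\ge c|a_{(i)}|-\frac Cn\sum_l|a_l|\ge c|a_{(i)}|-\frac{C\sigma_n}{\sqrt n}.
$$
Given such data and the order statistics, some event of type~1 in $[0,t]$ receives a weight of modulus $b_n$ with probability at least $N_1(t)/m$. Thus
$$
P(J_n>\eps)\ge(c-o(1))\,P(cb_n-C\sigma_n/\sqrt n>\eps)
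$$
for all $\eps>0$, and consequently $b_n/(1+\sigma_n)\prob0$.

Consider for a moment deterministic order statistics with $b_n/(1+\sigma_n)\to0$ and $\sigma_n\to\sigma\in[0,\infty]$. Then
\begin{equation}\label{mix}
|\Ws(t)|\dist\sigma|U^*(t)|\qquad\text{in }[0,\infty].
\end{equation}
For $\sigma>0$ this follows from the first part applied to the weights $w_i/\sigma_n$. For $\sigma=0$ it follows from Chebyshev's inequality.

For the given random weights, take any subsequence along which $\sigma_n$ converges in law to a variable $\sigma$ in $[0,\infty]$. For continuous $h$ on $[0,\infty]$, the function $\psi(x)=Eh(x|U^*(t)|)$ is continuous on $[0,\infty]$. By the deterministic case, the conditional expectation of $h(|\Ws(t)|)$ given the order statistics is $\psi(\sigma_n)+o_P(1)$. So \eqref{mix} holds along the subsequence, with $\sigma$ independent of $U^*(t)$. By (iii), $\sigma|U^*(t)|$ and $|U^*(t)|$ have the same law. Hence $E\sigma^2=E\sigma^4=1$, that is, $\sigma=1$ almost surely. This proves \eqref{W}. \eop

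We turn to the whole support. Write $\hat R_j=\hat F_j(\tau)-\hat F_j$ and $\hat R=\hat R_1$. For $K\ge1$ let $\Omega_n(K)$ be the event on which, for all $0<u<\tau$ and $j=1,2$,
\begin{align}
&Y(u)\le KnS(u)G(u),\qquad nS(u)G(u)\le K(Y(u)\vee1),\label{O1}\\
&\hat S(u-)\le KS(u)\quad\text{if }Y(u)\ge1,\label{O2}\\
&\frac1n\int g\,dN_j\le K\int gG\,dF_j\quad\text{for all non-decreasing }g\ge0,\label{O3}\\
&\hat R_j(u-)\le KR_j(u).\label{O4}
\end{align}

\begin{lemma}\label{lem:good}
Under \eqref{T}, $\lim_{K\to\infty}\liminf_nP(\Omega_n(K))=1$.
\end{lemma}

\pf{Proof} By \eqref{T} we may fix $K_0$ such that \eqref{O1} with $K=K_0$ has probability close to one. We work on this event.

Let $J=\ind\{Y>0\}$. The process $\hat S\exp(\int_0^\cdot J\,dA)$ is the stochastic exponential of $-\int_0^\cdot(J/Y)\,d(M_1+M_2)$. It is therefore a non-negative local martingale starting at one, and it exceeds $x$ with probability at most $1/x$. If $Y(u)\ge1$ and $Y(r)=0$ for some $0<r<u$, then \eqref{O1} and the monotonicity of $G$ give $S(r)/S(u)\le K_0^2$. So $Y(u)\ge1$ implies $\int_0^u(1-J)\,dA\le2\log K_0$. Thus \eqref{O2} holds with $K=xK_0^2$, outside an event of probability at most $1/x$.

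For \eqref{O3} let $\tilde N=\int_0^\cdot\ind\{Y\le K_0nSG\}\,dN_j$, which equals $N_j$ on our event. Its compensator increases on $[u,\tau)$ by at most $\lambda(u)=K_0n\int_u^\tau G\,dF_j$. For $l\in\mathbb Z$ put $r_l=\inf\{u\ge0:\lambda(u)\le2^l\}$. For $L\in\mathbb N$ and $x>0$, the inequalities of Markov and Chebyshev give
$$
P\big(\tilde N[r_{-L},\tau)\ge1\big)\le2^{-L},\qquad
\sum_{l>-L}P\big(\tilde N[r_l,\tau)>(1+x)2^l\big)\le\sum_{l>-L}\frac{2^{-l}}{x^2}=\frac{2^L}{x^2}.
$$
Outside these events $\tilde N[u,\tau)\le2(1+x)\lambda(u)$ for all $u$. Choose first $L$ and then $x$ large. This proves \eqref{O3} for indicators of half-lines, and integration over the level sets of $g$ gives the general case.

Finally, if \eqref{O1}--\eqref{O3} hold with a constant $K$, then
$$
\hat R_j(u-)\le\frac{K^2}n\int_{[u,\tau)}\frac{dN_j}G\le K^3R_j(u).
$$
Replacing $K$ by $K^3$ completes the proof. \eop

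Suppose that $R(t_0)=0$ for some $t_0<\tau$. Then \eqref{I} and \eqref{II} hold, and all processes in our theorems are constant after $t_0$. The assertions on $[0,\tau]$ then reduce to those on $[0,t_0]$. For the results on $[0,\tau]$ we therefore assume from now on that $R>0$ on $[0,\tau)$.

For all large integers $k$ choose $t_k$ with $R(t_k)=2^{-k}$, so that $t_k\uparrow\tau$. Put
$$
I_k=(t_{k-1},t_k],\qquad\theta_k=2^{-k}/G(t_k).
$$
On $I_k$ we have $\theta_{k-1}/2\le R/G\le2\theta_k$, and $\int_{I_k}dF_1/R=\log2$. Hence \eqref{II} is equivalent to
\begin{equation}\label{series}
\sum_k\exp(-\eps/\theta_k)<\infty\qquad\text{for every }\eps>0 .
\end{equation}
In particular, \eqref{II} implies that $\theta_k\to0$ and that $R/G\to0$ at $\tau$. We will use the seminorms
$$
\osc_t(x)=\sup_{t\le s<\tau}|x(s)-x(t)|,\qquad
\|x\|_\ell=\sup_{t_\ell\le s<\tau}R(s)|x(s)-x(t_\ell)|
$$
and the bound
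\begin{equation}\label{split}
\sup_{t\le s<\tau}R(s)|x(s)|\le R(t)|x(t_\ell)|+\|x\|_\ell,\qquad t\ge t_\ell .
\end{equation}

\begin{lemma}\label{lem:mart}
Let $B$ be a martingale on $[0,\tau)$ that is square integrable on compact intervals.
\begin{itemize}
\item[(a)] $E\|B\|_\ell\le8\big(E\int_{(t_\ell,\tau)}R^2\,d\langle B\rangle\big)^{1/2}$.
\item[(b)] Assume \eqref{II}. Suppose that for a constant $D$ and all $k>\ell$
$$
\langle B\rangle(t_k)-\langle B\rangle(t_{k-1})\le D4^k\theta_k,\qquad |\Delta B|\le D2^k\theta_k\quad\text{on }I_k .
$$
Then $E\|B\|_\ell\le\rho(D,\ell)$, where $\rho(D,\ell)$ does not depend on $B$ and tends to zero as $\ell\to\infty$.
\end{itemize}
\end{lemma}

\pf{Proof} Let $\omega_k=2^{-k}\sup_{s\in I_k}|B(s)-B(t_{k-1})|$. For $s\in I_k$ with $k>\ell$,
$$
R(s)|B(s)-B(t_\ell)|\le2^{1-k}\sum_{\ell<l\le k}2^l\omega_l .
$$
Thus $\|B\|_\ell\le4\sup_{k>\ell}\omega_k$. Doob's inequality gives $\sum_{k>\ell}E\omega_k^2\le4E\int_{(t_\ell,\tau)}R^2\,d\langle B\rangle$, which proves (a).

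For (b), fix $\eps>0$ and put $c=\eps/(2D(1+\eps))$. By Freedman's inequality, $P(\omega_k>x)\le2\exp(-cx/\theta_k)$ for $x\ge\eps$. Hence
$$
E\sup_{k>\ell}\omega_k\le\eps+\frac2c\sum_{k>\ell}\theta_k\exp(-c\eps/\theta_k).
$$
Let $\rho(D,\ell)$ be four times the infimum of the right-hand side over $\eps$, and use \eqref{series}. \eop

The next lemma is the main estimate. A second moment of the multipliers suffices because we truncate the multiplier at $e_i$ at a multiple of $R(e_i)$. Put
$$
\gamma(t)=\int_t^\tau\frac{Q^2\alpha_1+R^2\alpha_2}{SG}\,du,\qquad
\gamma_n(t)=\frac1n\int_{(t,\tau)}\frac{Q^2\,dN_1+R^2\,dN_2}{(SG)^2}.
$$
Inserting the predictable indicator of $\{Y\le KnSG\}$ shows that
\begin{equation}\label{gamma}
E[\gamma_n(t)\ind_{\Omega_n(K)}]\le K\gamma(t).
\end{equation}

\begin{lemma}\label{lem:tail}
Assume \eqref{T}--\eqref{II}. There are functions $\beta_n(t)\in[0,\infty]$ of the data such that $E^*\osc_t(X^\eta)\le\beta_n(t)$ for all admissible multipliers, and
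$$
\lim_{t\uparrow\tau}\limsup_nP(\beta_n(t)>\eps)=0\qquad\text{for all }\eps>0 .
$$
\end{lemma}

\pf{Proof} Fix data in $\Omega_n(K)$, a number $\delta\in(0,1]$, an index $\ell$ and $t\ge t_\ell$. Constants $C$ may depend on $K$, but not on $\delta$, $\ell$ or $t$. We show that
\begin{equation}\label{key}
E^*\osc_t(X^\eta)\le C\Big(\sqrt{\gamma_n(t_\ell)}+\rho(C/\delta,\ell)+\delta+\frac{R(t)}{S(t_\ell)G(t_\ell)}\Big).
\end{equation}
As $X^\eta$ is constant after the last event, we may assume that $\nu\ge1$ and $t<e_\nu$. Define the $P^*$-martingales
$$
B_j(s)=\sum_{e_i\le s,\ e_i\text{ of type }j}\frac n{Y(e_i)}\,\eta_i .
$$
By \eqref{O1}, $n/Y\le K/(SG)$ at all event times.

{\it Step 1: Decomposition.} By \eqref{O2}, $\hat S(\tau)\le KS(e_\nu)=KQ(e_\nu)+KR(e_\nu)$. So we can write $\hat S(\tau)=q+r$ with $0\le q\le KQ(e_\nu)$ and $0\le r\le KR(e_\nu)$. Since
$$
\hat k_1(u,s)=\hat S(\tau)+\hat R_2(u-)+\hat R(s),\qquad\hat k_2(u,s)=\hat R(s)-\hat R(u-),
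$$
we have $X^\eta=V+(r+\hat R)B_1+\hat RB_2$ with the martingale
$$
V(s)=\int_0^s(q+\hat R_2(u-))\,dB_1(u)-\int_0^s\hat R(u-)\,dB_2(u).
$$
By \eqref{O4}, on $(0,e_\nu]$ the two integrands are bounded by $2KQ$ and $KR$, and $r+\hat R\le2KR$. With \eqref{split} we get
$$
\osc_t(X^\eta)\le\osc_t(V)+4K\sum_{j=1}^2\big(R(t)|B_j(t_\ell)|+\|B_j\|_\ell\big).
$$
Doob's inequality and Lemma~\ref{lem:mart}(a) bound $E^*\osc_t(V)$ and $E^*\|B_2\|_\ell$ by $C\sqrt{\gamma_n(t_\ell)}$. Since $\nu\le n$, we also have $E^*|B_j(t_\ell)|\le K/(S(t_\ell)G(t_\ell))$.

It remains to bound $E^*\|B_1\|_\ell$. Let $\eta_i'$ be $\eta_i\ind\{\delta|\eta_i|\le R(e_i)\}$ minus its conditional mean given $\cG_{i-1}$, and let $\eta_i''=\eta_i-\eta_i'$. Decompose $B_1=B'+B''$ accordingly.

{\it Step 2: Small multipliers.} On $I_k$ we have $S\ge R\ge2^{-k}$ and $G\ge G(t_k)$. Hence
$$
|\Delta B'|\le\frac{2R}\delta\cdot\frac K{SG}\le\frac{2K}\delta\,2^k\theta_k\qquad\text{on }I_k.
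$$
The function $g=\ind_{(t_{k-1},\tau)}\min(G^{-2},G(t_k)^{-2})$ is non-decreasing, equals $G^{-2}$ on $I_k$, and satisfies $gG\le1/G(t_k)$. By \eqref{O3},
$$
\langle B'\rangle(t_k)-\langle B'\rangle(t_{k-1})\le\frac{K^24^k}n\int g\,dN_1\le K^34^k\frac{R(t_{k-1})}{G(t_k)}=2K^34^k\theta_k .
$$
Lemma~\ref{lem:mart}(b) gives $E^*\|B'\|_\ell\le\rho(C/\delta,\ell)$.

{\it Step 3: Large multipliers.} Since $R$ is non-increasing and $R\le S$, we have $\|B''\|_\ell\le K\sum_i|\eta_i''|/G(e_i)$, where the sum runs over the events of type~1. By stochastic domination,
$$
E^*|\eta_i''|\le2E^*[\eta_0\ind\{R(e_i)<\delta\eta_0\}].
$$
For each $x\ge0$ the function $\ind\{R<x\}/G$ is non-decreasing, and $\int\ind\{R<x\}\,dF_1\le x$. So \eqref{O3} yields
$$
E^*\|B''\|_\ell\le2KE^*\Big[\eta_0\int\frac{\ind\{R<\delta\eta_0\}}G\,dN_1\Big]\le2K^2n\delta\,E^*\eta_0^2\le2K^2\delta .
$$
This proves \eqref{key}.

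Let $\beta_n(t)$ be the infimum of the right-hand side of \eqref{key} over all integers $K$, $1/\delta$ and $\ell$ such that $\Omega_n(K)$ occurs and $t_\ell\le t$. Choose $K$ large, then $\delta$ small, then $\ell$ large, and finally $t$ close to $\tau$. The claim follows from Lemma~\ref{lem:good}, \eqref{gamma} and \eqref{I}. \eop

\pf{Proof of Theorem~\ref{th:whole}} We use the following form of the approximation theorem in Billingsley (1968, Theorem~4.2). Suppose that processes $X_n$, left-continuous at $\tau$, converge in distribution to a continuous process $X$ on $D[0,t]$ for each $t<\tau$, and that
\begin{equation}\label{tailcond}
\lim_{t\uparrow\tau}\limsup_nP(\osc_t(X_n)>\eps)=0\qquad\text{for all }\eps>0 .
\end{equation}
By the portmanteau theorem and Cauchy's criterion, $X$ then has an almost sure limit at $\tau$. Comparison with $X_n(\cdot\wedge t)$ gives convergence on $D[0,\tau]$. The same argument applies to $\cdist$, since the bounded Lipschitz distance between the conditional laws of $X_n$ and $X_n(\cdot\wedge t)$ is at most $E^*[2\wedge\osc_t(X_n)]$.

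(i)$\Rightarrow$(iv). For deterministic order statistics, Lemmas~\ref{lem:comp} and~\ref{lem:tail} give \eqref{tailcond} for $\Ws$. Together with Theorem~\ref{th:weights} this shows that $\Ws\cdist U^*$ on $D[0,\tau]$.

(i)$\Rightarrow$(iii). Fix $K$ and $\delta\in(0,1]$, and for large $n$ choose $s_n$ with $R(s_n)=\delta/\sqrt n$. Then $s_n\to\tau$ and
\begin{equation}\label{sn}
nS(s_n)G(s_n)\ge\delta^2G(s_n)/R(s_n)\longrightarrow\infty .
\end{equation}
For large $n$ we therefore have $Y\ge nSG/K>1$ on $(0,s_n]$ whenever $\Omega_n(K)$ occurs. On this event \eqref{O4} gives $\osc_{s_n}(W_n)\le K\delta$. Moreover, for $s\le s_n$ Duhamel's equation reads
\begin{equation}\label{duh}
W_n(s)=\sum_{j=1}^2\int_0^sk_j(u,s)H(u)\,dM_j(u),\qquad H(u)=\frac{\sqrt n\,\hat S(u-)}{S(u)Y(u)} .
\end{equation}
It follows by applying the product rule to $u\mapsto\hat F_1(u)+\hat S(u)(F_1(s)-F_1(u))/S(u)$ on $[0,s]$.

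Let $\tilde H(u)=H(u)$ if $u\le s_n$, $0<Y(u)\le KnS(u)G(u)$ and $H(u)\le K^2/(\sqrt nS(u)G(u))$. Let $\tilde H(u)=0$ otherwise. This process is predictable, and on $\Omega_n(K)$ it equals $H$ on $(0,s_n]$. Put $B_j=\int_0^\cdot\tilde H\,dM_j$. Since $k_1(u,s)=Q(u)+R(s)$ and $k_2(u,s)=R(s)-R(u)$, on $\Omega_n(K)$ the process $W_n$ agrees on $[0,s_n]$ with
$$
\tilde W=\int_0^\cdot Q\,dB_1-\int_0^\cdot R\,dB_2+R\,(B_1+B_2).
$$
We have $d\langle B_j\rangle\le K^5\alpha_j/(SG)\,du$. In particular, the increment of $\langle B_1\rangle$ over $I_k$ is at most $K^5\int_{I_k}dF_1/(S^2G)\le K^54^k\theta_k$. As $\sqrt nS\ge\delta$ on $(0,s_n]$, the jumps of $B_1$ on $I_k$ are at most $K^22^k\theta_k/\delta$.

Apply Doob's inequality to the two integrals in $\tilde W$, Lemma~\ref{lem:mart}(a) to $B_2$, and Lemma~\ref{lem:mart}(b) to $B_1$. With \eqref{split} we obtain, for $t\ge t_\ell$,
$$
E\osc_t(\tilde W)\le C\sqrt{\gamma(t_\ell)}+2\rho(C/\delta,\ell)+CR(t)\Big(\int_0^{t_\ell}\frac{dA}{SG}\Big)^{1/2},
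$$
where $C$ depends only on $K$. For large $n$, $\osc_t(W_n)\le\osc_t(\tilde W)+K\delta$ on $\Omega_n(K)$. Choosing $K,\delta,\ell,t$ in this order gives \eqref{tailcond} for $W_n$.

(iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii). On $[0,\tau)$ the limit in (iii) has the law of $U$, and every element of $D[0,\tau]$ has a left limit at $\tau$. This gives (ii). In the same way (iv) implies that $U^*(t)$ converges almost surely as $t\uparrow\tau$. Being Gaussian, it also converges in $L^2$. By \eqref{order}, $\xi(t)$ converges, and (ii) follows from \eqref{rankone}.

(ii)$\Rightarrow$(i). By \eqref{Y} and \eqref{T} there is a constant $K$ with $y\le KSG$. Since $U$ is Gaussian, (ii) implies that $\zeta(t,t)$ stays bounded as $t\uparrow\tau$. Fatou's lemma gives \eqref{I}.

Given the paths of $\mathbb B_1$ and $\mathbb B_2$ up to $t_k$, the increment $U(t_{k+1})-U(t_k)$ is normal with variance
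$$
\sum_{j=1}^2\int_{t_k}^{t_{k+1}}k_j(u,t_{k+1})^2\frac{\alpha_j(u)}{y(u)}\,du
\ge\frac{2^{-k-1}}{KG(t_k)}\Big(1-\frac{2^{-k-1}}{S(t_k)}\Big)\ge\frac{\theta_k}{4K}.
$$
Here we used \eqref{ident} and $S(t_k)\ge2^{-k}$. Recall that $P(|\mathcal N+\mu|>x)\ge ce^{-x^2}$ for all $\mu\in\mathbb R$ and $x\ge0$. So the increment exceeds $\eps$ in modulus with conditional probability at least $c\exp(-4K\eps^2/\theta_k)$. By (ii) this happens almost surely for only finitely many $k$. L\'evy's conditional Borel-Cantelli lemma now gives \eqref{series}, and hence \eqref{II}. \eop

\pf{Proof of Theorem~\ref{th:repair}} We first show that $\hat\xi_n\to\xi$ uniformly on $[0,t]$ in probability. For $t<\tau$ this is \eqref{cov}. For $t=\tau$ take i.i.d.\ $N(0,1/n)$ multipliers. By \eqref{CS},
$$
|\hat\xi_n(s)-\hat\xi_n(r)|\le\sqrt{\pi/2}\;E^*|X^\eta(s)-X^\eta(r)|\le\sqrt{\pi/2}\;\beta_n(r),\qquad s\ge r .
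$$
So Lemma~\ref{lem:tail} extends the uniform convergence to $[0,\tau]$. Part (a) now follows from Theorems~\ref{th:weights} and~\ref{th:whole} and from \eqref{rankone}.

In (b) the weights satisfy \eqref{W}, and $\sqrt{2n}\sum_iw_iZ_i=\Ws+\sqrt m\,\bar w\,\hat\xi_n$. Each of the two summands converges conditionally to a continuous process, so their sum is asymptotically equicontinuous. Its conditional finite-dimensional distributions at times before $\tau$ converge to those of $\sqrt2\,U$, by \eqref{cov} and Lindeberg's theorem. \eop

\pf{Proof of Theorem~\ref{th:ind}} In Steps 1, 2 and 4 the order statistics of the $v_i$ are deterministic. In this proof we put $\sigma_n^2=n^{-1}\sum_i(v_i-1)^2$ and $\kappa=n^{-1}\sum_iv_i^2=1+\sigma_n^2$.

{\it Step 1: An exact multiplier representation.} Let $\mathcal R_i$ be the risk set at $e_i$, of size $y_i=Y(e_i)$, and put $\mathcal R_{\nu+1}=\emptyset$. These sets decrease. Let $\cG_{i-1}$ be generated by the weights of the individuals outside $\mathcal R_i$. Given $\cG_{i-1}$, the weights in $\mathcal R_i$ are a uniform permutation of known values. Hence the averages $\mu_i$ and $\kappa_i$ of the weights and of their squares over $\mathcal R_i$ are martingales for $(\cG_{i-1})$, with means $1$ and $\kappa$. By Doob's inequality and the variance formula for sampling without replacement,
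\begin{equation}\label{mu}
P^*\Big(\max_{e_i\le s}|\mu_i-1|>x\Big)\le\frac\kappa{x^2Y(s)},\qquad
P^*\Big(\max_{e_i\le s}\Big|\frac{\kappa_i}\kappa-1\Big|>x\Big)\le\frac{\max_lv_l^2}{x^2Y(s)} .
\end{equation}

Let $v_{(i)}$ be the weight of the individual that fails at $e_i$. Put $D_i=v_{(i)}/\mu_i-1$ if $\mu_i>0$, and $D_i=0$ otherwise. The $D_i$ are martingale differences for $(\cG_i)$, with conditional variance $\kappa_i/\mu_i^2-1$ on $\{\mu_i>0\}$. Define $\tilde S$ and $\tilde F_1$ as in \eqref{AJ}, with the hazard jumps $1/y_i$ replaced by $(1+D_i)/y_i\in[0,1]$. They agree with $\hat S^v$ and $\hat F_1^v$ as long as $\mu_i>0$, and afterwards $\hat F_1^v$ is constant. Successive conditioning gives $E^*\tilde F_1=\hat F_1$. Therefore
\begin{equation}\label{rest}
E^*\osc_s(W_n^v)\le2\sqrt n\,\hat R(s).
\end{equation}

Now let $Y(s)\ge2$, and put $\Gamma_0=1$ and $\Gamma_i=\tilde S(e_i)/\hat S(e_i)$ for $e_i\le s$. Then $\Gamma_i=\Gamma_{i-1}(1-D_i/(y_i-1))$ is a non-negative martingale, and
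\begin{equation}\label{Gamma}
\Gamma_i=1-\sum_{l\le i}\frac{\sqrt n\,\eta_l}{y_l},\qquad\text{where}\quad\eta_i=\frac{\Gamma_{i-1}D_i}{\sqrt n}\cdot\frac{y_i}{y_i-1}.
\end{equation}
For $r\le s$, the function $u\mapsto\tilde F_1(u)+\tilde S(u)(\hat F_1(r)-\hat F_1(u))/\hat S(u)$ moves from $\hat F_1(r)$ to $\tilde F_1(r)$ on $[0,r]$. Its jump at $e_i\le r$ is
$$
\tilde S(e_i-)\frac{D_i}{y_i}\Big(\ind\{e_i\text{ is of type }1\}-\frac{\hat F_1(r)-\hat F_1(e_i)}{\hat S(e_i)}\Big)=\sqrt n\,\eta_iZ_{(i)}(r).
$$
Hence $\sqrt n(\tilde F_1-\hat F_1)=X^\eta$ on $[0,s]$.

For $K'\ge2$ put $\bar\eta_i=\eta_i$ if $e_i\le s$, $\mu_i\ge1/2$, $\kappa_i\le K'\kappa$ and $\Gamma_{i-1}\le K'$. Put $\bar\eta_i=0$ otherwise. These are martingale differences with
$$
|\bar\eta_i|\le C(1+v_{(i)})/\sqrt n,\qquad E^*[\bar\eta_i^2\mid\cG_{i-1}]\le C\kappa/n,
$$
where $C$ depends only on $K'$. All $v_{(i)}$ have the same law under $P^*$. So the multipliers $\bar\eta_i/(C\sqrt\kappa)$ are admissible for a suitable such $C$.

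{\it Step 2: Compact intervals.} Assume only that $\max_lv_l=o(\sqrt n)$, so that $\kappa=o(\sqrt n)$. Take $s=t<\tau$ and $K'=2$. With probability tending to one, $Y(t)\ge cn$. By \eqref{mu}, $\mu_i$ and $\kappa_i/\kappa$ then tend to one in probability, uniformly in $e_i\le t$. The martingale $\sum_{l\le i}\sqrt n\,\bar\eta_l/y_l$ has second moment at most $C\kappa/n$, so it tends to zero uniformly in probability.

By \eqref{Gamma} and induction on $i$, with probability tending to one none of the cut-offs in the definition of $\bar\eta_i$ is active for $e_i\le t$. On this event $W_n^v=X^{\bar\eta}$ on $[0,t]$. It also follows that $\Gamma_i\to1$ uniformly in probability. Thus, uniformly in $e_i\le t$,
$$
nE^*[\bar\eta_i^2\mid\cG_{i-1}]/\kappa=1-1/\kappa+o_P(1).
$$
Suppose that $1-1/\kappa\to\vartheta^2$. By \eqref{cov} and the martingale central limit theorem, the conditional finite-dimensional distributions of $W_n^v/\sqrt\kappa$ converge in probability to those of $\vartheta U$. Under \eqref{V} we have $\kappa\to2$. Lemma~\ref{lem:mod} then gives $W_n^v\cdist U$ on $D[0,t]$, as in the proof of Theorem~\ref{th:weights}.

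{\it Step 3: Necessity of \eqref{V}.} Let $W_n^v\cdist U$ on $D[0,t]$. Since $Y^v(e_{i+1})\le Y^v(e_i)-v_{(i)}$, induction gives $\hat S^v(e_i-)\ge Y^v(e_i)/n$. With probability tending to one, the jump of $W_n^v$ at each event time $e_i\le t$ of type~1 is therefore at least $(v_{(i)}-C)/\sqrt n$. A maximal weight falls on such an event with conditional probability at least $N_1(t)/n$. The continuity of $U$ thus forces $\max_lv_l/\sqrt n\prob0$.

For deterministic order statistics with this property and $\sigma_n\to\sigma\in[0,\infty]$, Step~2 gives $|W_n^v(t)|\dist\sigma|U(t)|$ in $[0,\infty]$. The argument following \eqref{mix} now shows that $\sigma_n\prob1$. This completes the proof of (a).

{\it Step 4: The whole support.} If $W_n^v$ converges on $D[0,\tau]$, then $U$ has a limit at $\tau$ by Step~2. So \eqref{I} and \eqref{II} hold by Theorem~\ref{th:whole}.

Conversely, assume \eqref{I} and \eqref{II}, and take $s=s_n$ as in \eqref{sn}. On $\Omega_n(K)$, $Y(s_n)$ is bounded below by a deterministic sequence tending to infinity. Apply \eqref{mu} to $\mu_i$, and the maximal inequality for non-negative martingales to $\kappa_i$ and $\Gamma_i$. It follows that $W_n^v=X^{\bar\eta}$ on $[0,s_n]$ with $P^*$-probability at least $1-2/K'-o(1)$. By \eqref{rest} and \eqref{O4}, $E^*\osc_{s_n}(W_n^v)\le2K\delta$. So on $\Omega_n(K)$, for fixed $t<\tau$,
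$$
P^*(\osc_t(W_n^v)>\eps)\le\frac2{K'}+\frac{C\beta_n(t)+2K\delta}\eps+o(1),
$$
where $C$ depends only on $K'$. Choose $K$ and $K'$ large, then $\delta$ small, and then $t$ close to $\tau$. Lemma~\ref{lem:tail} gives \eqref{tailcond} for $W_n^v$, which proves (b). \eop

\pf{Proof of Example~\ref{ex:T}} Put $X_i=T_i\wedge C_i$. Then
$$
Y_i(u)=\ind\{L_i<u,\,L_i<X_i\}-\ind\{X_i<u,\,L_i<X_i\}.
$$
So $Y/n$ is a difference of two empirical sub-distribution functions, and \eqref{Y} follows from the Glivenko-Cantelli theorem.

Let $h=nSG$. The process $\#\{i:X_i\ge u\}/h(u)$ is a non-negative martingale in $u$ with mean one, and it dominates $Y/h$. This gives the first half of \eqref{T}.

For the second half let $E_l=\{u:2^l<h(u)\le2^{l+1}\}$. The number $n'$ of individuals with $X_i\ge u$ for some $u\in E_l$ is binomial with mean at most $2^{l+1}$. The Dvoretzky-Kiefer-Wolfowitz inequality, applied to these individuals, gives
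$$
E\big[\sup\nolimits_{E_l}|Y-E(Y\mid n')|^2\;\big|\;n'\big]\le Cn' .
$$
On $E_l$ we also have $|E(Y\mid n')-EY|\le|n'-En'|$. Hence $E\sup_{E_l}|Y-EY|^2\le C2^l$. By assumption $EY\ge ch$. So the probability that $Y<ch/2$ somewhere on $E_l$ is at most $C2^{-l}$. Sum over $l\ge l_0$ for large $l_0$, and note that $h/(Y\vee1)\le2^{l_0}$ at all remaining times. \eop

\pf{Proof of Example~\ref{ex:counter}} We have $p_k<1/2$ and $\sum_kg_k<1$, so the model is well defined. Condition \eqref{Y} holds with $y(u)=e^{-u}P(L_1<u\le C_1)$ by the Glivenko-Cantelli theorem. Here $U(s)=e^{-s}\mathbb B_1(s)$, and for $k\ge1$
$$
e^{-2k}\Var(\mathbb B_1(k+1)-\mathbb B_1(k))\le e^{1-k}\Big(\frac{p_k}{g_k}+\frac{e^{k/2}}c\Big)\le\frac Ck .
$$
By the Gaussian maximal inequality and the Borel-Cantelli lemma, $e^{-k}\sup_{[k,k+1]}|\mathbb B_1-\mathbb B_1(k)|\to0$ almost surely. Summing a geometric series gives $U(t)\to0$.

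Now let $n=n_r$, and consider the short windows $(k,k+p_k]$ with $2^r\le k<2^{r+1}$. A given individual has an observed event in one of them with probability at least $\sum_kg_kp_ke^{-k-1}\ge1/(2en)$. So the sample contains such an event with probability bounded away from zero.

On the $k$th window, $Y$ is bounded by a binomial variable with mean $\sqrt ne^{-k}\ge\exp(2^{r+1})$. By Chebyshev's inequality, $Y\le2\sqrt ne^{-k}$ on all these windows with probability tending to one. If $W_n$ were tight, then also $\hat S(u-)\ge e^{-k-1}$ on all of them with probability tending to one. The event would then cause a jump of $W_n$ of size at least $1/(2e)$ after time $2^r$. This is impossible, because tightness on $D[0,\infty]$ implies \eqref{tailcond}. \eop

\begin{thebibliography}{99}\small

\bibitem{} O.~O. Aalen and S. Johansen (1978). An empirical transition matrix for non-homogeneous Markov chains based on censored observations. {\it Scand. J. Statist.} 5, 141--150.

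\bibitem{} M.~G. Akritas (1986). Bootstrapping the Kaplan-Meier estimator. {\it J. Amer. Statist. Assoc.} 81, 1032--1038.

\bibitem{} P.~K. Andersen, {\O}. Borgan, R.~D. Gill and N. Keiding (1993). {\it Statistical Models Based on Counting Processes.} Springer, New York.

\bibitem{} J. Beyersmann, S. Di Termini and M. Pauly (2013). Weak convergence of the wild bootstrap for the Aalen-Johansen estimator of the cumulative incidence function of a competing risk. {\it Scand. J. Statist.} 40, 387--402.

\bibitem{} P. Billingsley (1968). {\it Convergence of Probability Measures.} Wiley, New York.

\bibitem{} T. Bluhmki, D. Dobler, J. Beyersmann and M. Pauly (2019). The wild bootstrap for multivariate Nelson-Aalen estimators. {\it Lifetime Data Anal.} 25, 97--127.

\bibitem{} E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. {\it Z. Wahrsch. Verw. Gebiete} 66, 379--386.

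\bibitem{} K. Chen and S.-H. Lo (1997). On the rate of uniform convergence of the product-limit estimator: strong and weak laws. {\it Ann. Statist.} 25, 1050--1087.

\bibitem{} D.~M. Chibisov (1964). Some theorems on the limiting behavior of an empirical distribution function. {\it Trudy Mat. Inst. Steklov.} 71, 104--112.

\bibitem{} J.-Y. Dauxois and A. Guilloux (2008). Nonparametric inference under competing risks and selection-biased sampling. {\it J. Multivariate Anal.} 99, 589--605.

\bibitem{} M.~T. Dietrich, D. Dobler and M.~C.~M. de Gunst (2023). Wild bootstrap for counting process-based statistics. arXiv:2310.17308.

\bibitem{} D. Dobler (2014). Direct bootstrapping and permuting of observations fail for Aalen-Johansen estimators. arXiv:1408.2417.

\bibitem{} D. Dobler (2019). Bootstrapping the Kaplan-Meier estimator on the whole line. {\it Ann. Inst. Statist. Math.} 71, 213--246.

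\bibitem{} D. Dobler, J. Beyersmann and M. Pauly (2017). Non-strange weird resampling for complex survival data. {\it Biometrika} 104, 699--711.

\bibitem{} D. Dobler and M. Pauly (2014). How to bootstrap Aalen-Johansen processes for competing risks? Handicaps, solutions and limitations. arXiv:1401.7801.

\bibitem{} J.~H.~J. Einmahl and A.~J. Koning (1992). Limit theorems for a general weighted process under random censoring. {\it Canad. J. Statist.} 20, 77--89.

\bibitem{} D.~A. Freedman (1975). On tail probabilities for martingales. {\it Ann. Probab.} 3, 100--118.

\bibitem{} R.~D. Gill (1983). Large sample behaviour of the product-limit estimator on the whole line. {\it Ann. Statist.} 11, 49--58.

\bibitem{} P. Hall and C.~C. Heyde (1980). {\it Martingale Limit Theory and Its Application.} Academic Press, New York.

\bibitem{} W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} 58, 13--30.

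\bibitem{} D.~Y. Lin (1997). Non-parametric inference for cumulative incidence functions in competing risks studies. {\it Stat. Med.} 16, 901--910.

\bibitem{} M. Lin, G. Rempala, E. Kenah and Q. Lin (2026). Simultaneous confidence bands for cumulative hazard via exchangeable bootstrap and box calibration. arXiv:2606.30982.

\bibitem{} N.~E. O'Reilly (1974). On the weak convergence of empirical processes in sup-norm metrics. {\it Ann. Probab.} 2, 642--651.

\bibitem{} J. Pr{\ae}stgaard and J.~A. Wellner (1993). Exchangeably weighted bootstraps of the general empirical process. {\it Ann. Probab.} 21, 2053--2086.

\bibitem{} B.~S. Tsirelson (1975). The density of the distribution of the maximum of a Gaussian process. {\it Theory Probab. Appl.} 20, 847--856.

\bibitem{} S. van de Geer (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. {\it Ann. Statist.} 23, 1779--1801.

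\bibitem{} Z. Ying (1989). A note on the asymptotic properties of the product-limit estimator on the whole line. {\it Statist. Probab. Lett.} 7, 311--314.

\end{thebibliography}

\end{document}
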